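\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\inv}{{\mathrm{inv}}}
\newcommand{\conv}{{\mathrm{conv}}}
\newcommand{\std}{{\mathrm{std}}}
\newcommand{\rev}{{\mathrm{rev}}}
\newcommand{\Stir}{{\mathrm{Stir}}}
\newcommand{\symm}{{\mathfrak{S}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\WW}{{\mathcal{W}}}
\newcommand{\Fl}{{\mathcal{F}\ell}}
\newcommand{\xx}{{\mathbf{x}}}
\newcommand{\zz}{{\mathbf{z}}}

\begin{document}

\title[Spanning line configurations via an incidence variety]
{The cohomology of spanning line configurations via an incidence variety}
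\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_{n,k}$ be the variety of $n$-tuples of lines which span $\CC^k$.
Pawlowski and Rhoades decomposed $X_{n,k}$ into cells, identified its integral
cohomology with the generalized coinvariant ring $R_{n,k}$, and represented the
cell closures by Schubert polynomials of words. We give a short proof of all
three results. Each cell closure is the birational image of a bundle of products
of projective spaces over a Schubert variety, so its class is the integral of a
product of linear factors. The relations of $R_{n,k}$ and the Schubert
polynomials are both read off from this product. The proof needs no Gr\"obner
bases, Demazure characters or degeneracy locus formulas, and no prior knowledge
of the rank of $R_{n,k}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

This paper gives a short proof of the theorem of Pawlowski and Rhoades \cite{PR}
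on the cells, the cohomology ring, and the Schubert classes of the variety of
spanning line configurations. All three will come from one incidence
correspondence with the ordinary flag variety.

Write $\ZZ[\xx_n] = \ZZ[x_1, \dots, x_n]$ and let $e_d \in \ZZ[\xx_n]$ be the
elementary symmetric polynomial of degree $d$. By a theorem of Borel
\cite{Borel}, the coinvariant ring $\ZZ[\xx_n]/\langle e_1, \dots, e_n \rangle$
is the cohomology ring of the flag variety $\Fl(n)$. It is the case $k = n$ of
the ring
\begin{equation}
R_{n,k} := \ZZ[\xx_n]/\langle x_1^k, \dots, x_n^k, e_n, e_{n-1}, \dots, e_{n-k+1} \rangle,
\qquad 1 \leq k \leq n.
\end{equation}
Haglund, Rhoades, and Shimozono \cite{HRS} introduced $\QQ \otimes R_{n,k}$ as an
$S_n$-module for the $t = 0$ case of the Delta Conjecture \cite{HRW}. The
following space plays the part of $\Fl(n)$ for this ring.

\begin{defn}
(Pawlowski--Rhoades \cite{PR}) For positive integers $k \leq n$, put
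$P := (\PP^{k-1})^n$. The variety of {\em spanning line configurations} is the
open subset
\begin{equation*}
X_{n,k} := \{ \ell_{\bullet} = (\ell_1, \dots, \ell_n) \in P \,:\,
\ell_1 + \cdots + \ell_n = \CC^k \}.
\end{equation*}
\end{defn}

Let $\WW_{n,k}$ be the set of {\em Fubini words}, that is, words in $[k]^n$ which
use every letter of $[k] := \{1, \dots, k\}$. The main theorem of \cite{PR},
stated in full as Theorem~\ref{main} below, makes three assertions.
\begin{itemize}
\item The product $P$ has a cellular decomposition with explicit cells $C_w$ for
$w \in [k]^n$, and the cells with $w \in \WW_{n,k}$ decompose $X_{n,k}$.
\item We have $H^{\bullet}(X_{n,k}; \ZZ) = R_{n,k}$ as graded rings with
$S_n$-action, where $x_j = c_1(\ell_j^*)$.
\item The class $[\overline{C}_w]$ is represented by an explicit Schubert
polynomial in permuted variables.
\end{itemize}

The original proof treats these by different methods. The cells are handled by
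Gaussian elimination, a stratification by rank functions, and a calculation with
minors. Their classes come from Fulton's degeneracy locus theorem
\cite{FultonFlag}. The presentation is obtained by constructing a surjection
$R_{n,k} \twoheadrightarrow H^{\bullet}(X_{n,k})$ and comparing ranks, which
requires the Gr\"obner theory of \cite{HRS} and its identity for Demazure
characters. Rhoades's extension to subspace configurations \cite{RhoadesSpanning}
likewise rests on a matrix reduction algorithm, orbit harmonics and Demazure
characters. The equivariant and $K$-theoretic versions \cite{CMR, Zeng} take the
cells of \cite{PR} as input. See \cite{RhoadesSurvey} for a survey and \cite{GLW}
for a different, compact, variety with cohomology $R_{n,k}$.

Our proof runs as follows. A word $w$ amounts to a permutation $v \in S_k$
together with a word $a$ which records the positions where $w$ has equal letters.
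Consider pairs consisting of a decreasing flag $V_{\bullet}$ in the Schubert
variety $\overline{Y}_v \subseteq \Fl(k)$ and a configuration $\ell_{\bullet}$
with $\ell_j \subseteq V_{a_j}$ for all $j$. Forgetting the flag maps this space
birationally onto $\overline{C}_w$. This gives the cellular decomposition and the
formula
\begin{equation}
\label{intro-formula}
[\overline{C}_w] = \int_{\overline{Y}_v} \, \prod_{j=1}^n \prod_{i < a_j} (x_j + z_i),
\qquad z_i = c_1(V_i/V_{i+1}).
\end{equation}
If $w$ is not Fubini, the integrand is divisible by
$\prod_j (x_j + z_1) = \sum_d e_{n-d} z_1^d$. Since $z_1^k = 0$, the class
$[\overline{C}_w]$ lies in the ideal $\langle e_n, \dots, e_{n-k+1} \rangle$.
This one observation replaces the comparison of ranks. Evaluating the integral by
divided differences gives the Schubert polynomial.

The ingredients have precedents. The flag of partial sums of a configuration is
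used in \cite[Sec.~5]{PR} to describe the cells informally, and Milne
\cite{Milne} related sequences of lines to restricted growth words. The splitting
of $w$ into $v$ and $a$ is visible in the product structure of the decaf order of
Billey and Ryan \cite{BR}. Computing a class from a top Chern class and divided
differences is the method of \cite{BGG, Demazure, FultonFlag}. Ideals of
relations are obtained by pushing forward from Grassmann or flag bundles in work
of Pragacz \cite{Pragacz} and Pragacz--Ratajski \cite{PragaczRatajski} on
degeneracy loci, and of Franzen \cite{Franzen} on quiver moduli. The Whitney sum
argument that the relations of $R_{n,k}$ hold on $X_{n,k}$ is that of
\cite[Sec.~6]{PR}. What appears to be new is the use of this incidence variety
for $\overline{C}_w$, and the derivation of the whole theorem from it. We assume
no result of \cite{PR} or \cite{HRS}.

{\bf Section~\ref{Background}} fixes notation and proves two classical lemmas,
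which are needed only to identify the Schubert polynomials.
{\bf Section~\ref{Cellular}} constructs the cellular decomposition.
{\bf Section~\ref{Cohomology}} proves \eqref{intro-formula} and the main theorem.
{\bf Section~\ref{Closing}} answers a question from \cite{PR}.

\section{Background}
\label{Background}

\subsection{Words}
Let $w = w_1 \dots w_n \in [k]^n$ have $m$ distinct letters. A position is
{\em initial} if it holds the first occurrence of its letter. Define
$\sigma = \sigma(w) \in S_n$ by listing in increasing order the positions of the
first letter to appear in $w$, then those of the second letter to appear, and so
on. The {\em convexification} of $w$ is
$\conv(w) := w_{\sigma(1)} \dots w_{\sigma(n)}$. The {\em standardization}
$\std(w) \in S_{n+k-m}$ is formed by overwriting the noninitial positions of $w$,
from left to right, with $k+1, k+2, \dots$ and then appending the missing letters
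of $[k]$ in increasing order. These notions are from \cite{PR}.

A {\em template} is a word whose letters, in order of first appearance, are
$k, k-1, \dots, k-m+1$ for some $m$. Every $w$ factors uniquely as
\begin{equation}
\label{factorization}
w = v(a_1) \dots v(a_n),
\end{equation}
where $a$ is a template with $m$ distinct letters and $v \in S_k$ satisfies
$v(1) < \cdots < v(k-m)$. Indeed, $v(k), \dots, v(k-m+1)$ must be the letters of
$w$ in order of first appearance, and $v(1), \dots, v(k-m)$ the missing letters.
When a word $w$ is under discussion, $m$, $a$ and $v$ always have this meaning.
For example, if $k = 4$ and $w = 24214$, then
\begin{equation*}
a = 43423, \quad v = 3142, \quad \sigma = 13254, \quad \conv(w) = 22441, \quad
\std(\conv(w)) = 254613.
\end{equation*}

\subsection{Schubert polynomials}
Let $s_i = (i, i+1) \in S_N$, let $w_0 = N \dots 21$, and let $\inv$ count
inversions. The {\em divided differences} are
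$\partial_i g := (g - s_i g)/(x_i - x_{i+1})$. They satisfy the braid relations,
so $\partial_{\pi} := \partial_{i_1} \cdots \partial_{i_r}$ is independent of the
reduced word $\pi = s_{i_1} \cdots s_{i_r}$. The {\em Schubert polynomials}
\cite{LS} are determined by $\symm_{w_0} = x_1^{N-1} \cdots x_{N-1}$ and the rule
$\symm_{\pi s_j} = \partial_j \symm_{\pi}$ for $\pi(j) > \pi(j+1)$. For a word
$w \in [k]^n$, the permutation $\std(\conv(w))$ has no descent beyond position
$n$, so its Schubert polynomial lies in $\ZZ[\xx_n]$. Put
\begin{equation}
\symm_w := \symm_{\std(\conv(w))}(x_{\sigma(1)}, \dots, x_{\sigma(n)}).
\end{equation}
This is the polynomial written $\sigma(w)^{-1}.\symm_{\std(\conv(w))}$ in
\cite{PR}.

We write $\partial^z_i$ and $\partial^z_{\pi}$ for divided differences in a second
set of variables $\zz = (z_1, z_2, \dots)$. The {\em code} of $\mu \in S_N$ is the
sequence $\lambda_j = |\{ i > j \,:\, \mu(i) < \mu(j) \}|$. The next lemma is a
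standard property of double Schubert polynomials, due to Lascoux and
Sch\"utzenberger; see \cite[Ch.~VI]{Macdonald}.

\begin{lemma}
\label{dominant}
Suppose $\mu \in S_N$ has weakly decreasing code $\lambda$, and put
$G_{\mu} := \prod_j \prod_{i \leq \lambda_j} (x_j + z_i)$. If $v \in S_N$
satisfies $\inv(v\mu) = \inv(\mu) - \inv(v)$, then
$(\partial^z_v G_{\mu})|_{\zz = 0} = \symm_{v\mu}$.
\end{lemma}

\begin{proof}
Put $G := G_{w_0} = \prod_{i+j \leq N} (x_j + z_i)$ and
$D_{\pi} := \partial^z_{\pi w_0} G$. The quotient $G/(x_j + z_{N-j})$ is symmetric
in $x_j, x_{j+1}$ and in $z_{N-j}, z_{N-j+1}$, so it equals both $\partial_j G$
and $\partial^z_{N-j} G$. Since $w_0 s_{N-j} = s_j w_0$, we obtain
\begin{equation*}
\partial_j D_{\pi} = \partial^z_{\pi w_0} \partial^z_{N-j} G = D_{\pi s_j}
\qquad \text{whenever } \pi(j) > \pi(j+1).
\end{equation*}
Hence $D_{\pi}|_{\zz = 0} = \symm_{\pi}$ for all $\pi$. The hypothesis on $v$ says
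that $\inv(v \mu w_0) = \inv(v) + \inv(\mu w_0)$, so
$\partial^z_v D_{\mu} = D_{v\mu}$.

It remains to show $D_{\mu} = G_{\mu}$, which we do by downward induction on
$\inv(\mu)$. If $\mu \neq w_0$, let $j$ be its first ascent, so that
$\lambda_1 > \cdots > \lambda_j = \lambda_{j+1}$. The code of $\mu s_j$ is
$\lambda$ with $\lambda_j$ raised by one, and is again weakly decreasing. As
$G_{\mu}$ is symmetric in $x_j, x_{j+1}$, we get
$D_{\mu} = \partial_j D_{\mu s_j}
= \partial_j \big( (x_j + z_{\lambda_j + 1}) G_{\mu} \big) = G_{\mu}$.
\end{proof}

\subsection{Cohomology}
Cohomology is singular with integer coefficients. A {\em cellular decomposition}
of a complex variety is a finite partition into locally closed subvarieties
isomorphic to affine spaces, which can be ordered so that the union of every
initial segment is closed. For a smooth variety $X$ we use the following textbook
facts \cite[Chs.~14 and 19]{FultonIntersection}, \cite[App.~B]{FultonYoung}, along
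with the projection formula and the Whitney sum formula.
\begin{itemize}
\item The classes of the cell closures of a cellular decomposition form a
$\ZZ$-basis of $H^{\bullet}(X)$.
\item Restriction to an open set $O \subseteq X$ sends the class $[Z]$ of a
subvariety to $[Z \cap O]$. If a proper map to a smooth variety carries $Z$
birationally onto $Z'$, it pushes $[Z]$ forward to $[Z']$.
\item If $Z$ and $Z'$ meet generically transversely, then $[Z \cap Z'] = [Z][Z']$.
\item The zero locus of a section of a vector bundle which is transverse to zero
represents the top Chern class.
\end{itemize}
Finally, $H^{\bullet}(P) = \ZZ[\xx_n]/\langle x_1^k, \dots, x_n^k \rangle$, where
$x_j = c_1(\ell_j^*)$ and $\ell_j$ also denotes the $j$th tautological line
bundle.

\subsection{The flag variety}
Flags will be indexed decreasingly, so a point of $\Fl(k)$ is a chain
\begin{equation*}
V_{\bullet} = (\CC^k = V_1 \supset \cdots \supset V_k \supset V_{k+1} = 0),
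\qquad \dim V_i = k - i + 1.
\end{equation*}
Let $f_1, \dots, f_k$ be the standard basis of $\CC^k$, and let $\pi \in S_k$ act
by $\pi f_i = f_{\pi(i)}$. The flag $E_i := \mathrm{span}(f_i, \dots, f_k)$ is
fixed by the group $U$ of lower unitriangular matrices. The {\em Schubert cells}
$Y_{\pi} := U \pi E_{\bullet}$ partition $\Fl(k)$ and have these standard
properties \cite[Ch.~10]{FultonYoung}.
\begin{itemize}
\item The set
$U_{\pi} := \{ u \in U \,:\, \pi^{-1} u \pi \text{ is upper triangular} \}
\cong \CC^{\inv(\pi)}$
maps isomorphically onto $Y_{\pi}$ by $u \mapsto u \pi E_{\bullet}$.
\item The boundary $\overline{Y}_{\pi} - Y_{\pi}$ is a union of Schubert cells of
smaller dimension.
\item Let $\rho$ be the $\PP^1$-bundle which forgets $V_{i+1}$. If
$\pi(i) < \pi(i+1)$, then $\rho$ is injective on $Y_{\pi}$ and
$\rho^{-1}(\rho(Y_{\pi})) = Y_{\pi} \cup Y_{\pi s_i}$.
\end{itemize}

Put $z_i := c_1(V_i/V_{i+1}) \in H^2(\Fl(k))$. The line bundle $V_1/V_2$ is pulled
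back from the $(k-1)$-dimensional projective space of hyperplanes, so
\begin{equation}
\label{z-vanishing}
z_1^k = 0.
\end{equation}
We write $\int_Y$ for evaluation of a cohomology class on the fundamental class
of $Y$.

\begin{lemma}
\label{bgg}
(Bernstein--Gelfand--Gelfand \cite{BGG}, Demazure \cite{Demazure}) For
$\pi \in S_k$ and $g \in \ZZ[z_1, \dots, z_k]$ we have
$\int_{\overline{Y}_{\pi}} g = (\partial^z_{\pi} g)|_{\zz = 0}$.
\end{lemma}

\begin{proof}
This is clear for the identity, whose cell is a point. Suppose
$\pi(i) < \pi(i+1)$ and let $\rho$ be as above, so that
$\rho^* \rho_* [\overline{Y}_{\pi}] = [\overline{Y}_{\pi s_i}]$. Write
$g = g_0 + g_1 z_i$ with $g_0, g_1$ symmetric in $z_i, z_{i+1}$. The classes
$g_0, g_1$ are pulled back along $\rho$, and $z_i$ has degree one on its fibers.
Thus $\rho^* \rho_* g = g_1 = \partial_i^z g$. The projection formula now gives
$\int_{\overline{Y}_{\pi s_i}} g = \int_{\overline{Y}_{\pi}} \partial^z_i g$, and
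we conclude by induction on length.
\end{proof}

\section{The cellular decomposition}
\label{Cellular}

We first recall the cells of \cite{PR}. For $w \in [k]^n$, let $M_w$ be the set of
$k \times n$ matrices whose $j$th column has a $1$ in row $w_j$, arbitrary entries
in the rows $i$ such that the letter $i$ occurs before the first occurrence of
$w_j$, and zeros elsewhere. Let $\widehat{C}_w \subseteq M_w$ consist of the
matrices which vanish below the $1$ in every initial column. These are the
matrices which fit the pattern of $w$ in the sense of \cite{PR}. Taking the spans
of the columns, define
\begin{equation}
C_w := \text{image of $U \widehat{C}_w$ in $P$}.
\end{equation}
(In \cite{PR} the columns of $u \in U$ indexed by letters missing from $w$ are
required to be those of the identity matrix. This gives the same set, since the
corresponding rows of $\widehat{C}_w$ vanish.)

For a template $a$, consider the product of standard affine cells
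\begin{equation*}
A_a := \{ \ell_{\bullet} \in P \,:\, \ell_j \subseteq E_{a_j} \text{ and }
\ell_j \not\subseteq E_{a_j+1} \text{ for all } j \}
\cong \CC^{\sum_j (k - a_j)}.
\end{equation*}

\begin{lemma}
\label{orbit}
For every $w \in [k]^n$ we have $C_w = U v A_a$.
\end{lemma}

\begin{proof}
The letters occurring before the first $w_j$ are the $v(i)$ with $i > a_j$, so
$v A_a$ is the image of $M_w$ in $P$. It therefore suffices to prove
$M_w \subseteq U \widehat{C}_w$. Let $j$ be initial and let $i > w_j$ be a letter
occurring before position $j$. Clear the $(i,j)$ entry by subtracting a multiple
of row $w_j$ from row $i$. This is multiplication by an element of $U$. It
preserves $M_w$, because row $i$ is unconstrained in every column where row $w_j$
can be nonzero, and it does not affect the columns to the left of $j$. Treating
the initial columns from left to right brings any matrix of $M_w$ into
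$\widehat{C}_w$.
\end{proof}

Letting the flag $E_{\bullet}$ vary produces our incidence variety.

\begin{defn}
For a template $a$, put
\begin{align*}
\Gamma_a &:= \{ (V_{\bullet}, \ell_{\bullet}) \in \Fl(k) \times P \,:\,
\ell_j \subseteq V_{a_j} \text{ for all } j \}, \\
\Gamma_a^{\circ} &:= \{ (V_{\bullet}, \ell_{\bullet}) \in \Gamma_a \,:\,
\ell_j \not\subseteq V_{a_j+1} \text{ for all } j \}.
\end{align*}
For a word $w$, let $Z_w$ be the part of $\Gamma_a$ lying over $\overline{Y}_v$
and let $Z_w^{\circ}$ be the part of $\Gamma_a^{\circ}$ lying over $Y_v$. Let
$p: \Fl(k) \times P \to P$ be the projection.
\end{defn}

Over $\Fl(k)$, the variety $\Gamma_a$ is the fiber product of the projective
bundles $\PP(V_{a_j})$. Hence $Z_w$ is irreducible and projective, with dense open
subset $Z_w^{\circ}$. The fiber of $\Gamma_a^{\circ}$ over $g E_{\bullet}$ is
$g A_a$ for $g \in GL_k$. So
$(u, \ell_{\bullet}) \mapsto (u v E_{\bullet}, u v \ell_{\bullet})$ is an
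isomorphism $U_v \times A_a \cong Z_w^{\circ}$, and Lemma~\ref{orbit} gives
\begin{equation}
\label{images}
p(Z_w^{\circ}) = C_w, \qquad p(Z_w) = \overline{C}_w.
\end{equation}

To go back from $P$ to $\Gamma_a$ we use partial sums. Given $\ell_{\bullet} \in P$
whose lines span a space of dimension $m$, list the distinct spaces among the sums
$\ell_1 + \cdots + \ell_j$ as $W_k \subset W_{k-1} \subset \cdots \subset W_{k-m+1}$,
so that $\dim W_i = k - i + 1$. Let $t(\ell_{\bullet})$ be the word whose $j$th
letter is the largest $i$ with $\ell_j \subseteq W_i$. A new letter appears exactly
when the partial sum grows, so $t(\ell_{\bullet})$ is a template with $m$ distinct
letters.

\begin{lemma}
\label{partial-sums}
Let $a$ be a template with $m$ distinct letters and let
$(V_{\bullet}, \ell_{\bullet}) \in \Gamma_a$.
\begin{enumerate}
\item If $(V_{\bullet}, \ell_{\bullet}) \in \Gamma_a^{\circ}$, then
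$t(\ell_{\bullet}) = a$ and $V_i = W_i$ for all $k - m < i \leq k$.
\item Otherwise $t(\ell_{\bullet}) > a$ in lexicographic order.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r \leq n$ be maximal such that $\ell_j \not\subseteq V_{a_j+1}$ for all
$j \leq r$. Put $b_0 = k+1$ and $b_j = \min(a_1, \dots, a_j)$. Since $a$ is a
template, $a_j \geq b_{j-1} - 1$ for all $j$. For $j \leq r$, either
$a_j \geq b_{j-1}$ and $\ell_j \subseteq V_{b_{j-1}}$, or else $a_j = b_{j-1} - 1$
and $\ell_j$ lies in $V_{a_j}$ but not in its hyperplane $V_{b_{j-1}}$. By
induction,
\begin{equation*}
\ell_1 + \cdots + \ell_j = V_{b_j} \qquad \text{for } j \leq r.
\end{equation*}
Thus $W_i = V_i$ for $b_r \leq i \leq k$, and $t(\ell_{\bullet})$ agrees with $a$
in its first $r$ letters. If $r = n$, this is (1). If $r < n$, then $\ell_{r+1}$
lies in $V_{a_{r+1}+1}$, which equals $W_{a_{r+1}+1}$ because
$a_{r+1} + 1 \geq b_r$. So the next letter of $t(\ell_{\bullet})$ exceeds
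$a_{r+1}$.
\end{proof}

\begin{proposition}
\label{paving}
The sets $C_w$ for $w \in [k]^n$ form a cellular decomposition of $P$, and $p$
restricts to an isomorphism $Z_w^{\circ} \to C_w$. The lines of any configuration
in $C_w$ span a space whose dimension is the number $m$ of distinct letters of $w$.
\end{proposition}

\begin{proof}
The last assertion follows from \eqref{images} and Lemma~\ref{partial-sums} (1).
For the others we use the following remark, valid for any template $a$ and any
$\pi \in S_k$.
\begin{quote}
$(\ast)$ \, {\em The part of $\Gamma_a^{\circ}$ over $Y_{\pi}$ projects onto a set
$C_{w'}$, where $w'$ has template $a$ and its permutation $v'$ satisfies
$\inv(v') \leq \inv(\pi)$.}
\end{quote}
Indeed, take $w' = \pi(a_1) \dots \pi(a_n)$, so that $v'$ is obtained by sorting
the first $k-m$ entries of $\pi$. The lines of a configuration in $A_a$ lie in
$E_{k-m+1}$, on which $\pi$ and $v'$ agree. So the projection is
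$U \pi A_a = U v' A_a = C_{w'}$.

{\em The $C_w$ partition $P$.} Given $\ell_{\bullet}$, complete the chain of its
partial sums to a flag. This lifts $\ell_{\bullet}$ to
$\Gamma^{\circ}_{t(\ell_{\bullet})}$, so $\ell_{\bullet}$ lies in some $C_w$ by
$(\ast)$. Conversely, let $(V_{\bullet}, \ell_{\bullet}) \in Z_w^{\circ}$ and write
$V_{\bullet} = u v E_{\bullet}$ with $u \in U$. By Lemma~\ref{partial-sums} (1),
$\ell_{\bullet}$ determines $a$ and the spaces $V_i$ for $i > k-m$. The positions
which occur as the first nonzero coordinate of a vector in $V_i$ are exactly
$v(i), \dots, v(k)$. So $\ell_{\bullet}$ determines $v(k), \dots, v(k-m+1)$, and
hence $w$.

{\em Initial segments are closed.} Order the words so that $w'$ precedes $w$
whenever $a' > a$ lexicographically, or $a' = a$ and $\inv(v') < \inv(v)$. A point
of $Z_w - Z_w^{\circ}$ lies either outside $\Gamma_a^{\circ}$, or in
$\Gamma_a^{\circ}$ over a cell $Y_{\pi}$ with $\inv(\pi) < \inv(v)$. Its image lies
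in some $C_{w'}$ with $w'$ preceding $w$, by Lemma~\ref{partial-sums} in the first
case and by $(\ast)$ in the second. In view of \eqref{images}, the union of every
initial segment is closed. In particular, each $C_w$ is locally closed.

{\em Each $C_w$ is an affine space.} For
$(V_{\bullet}, \ell_{\bullet}) \in Z_w^{\circ}$ we have
\begin{equation*}
V_i = \sum_{j \,:\, a_j \geq i} \ell_j \quad (i > k-m), \qquad \qquad
V_i = \ell_1 + \cdots + \ell_n + E_{v(i)} \quad (i \leq k-m).
\end{equation*}
The first formula is Lemma~\ref{partial-sums} (1). For the second, note that
$v E_i = v E_{k-m+1} + E_{v(i)}$ because $v$ increases on $[k-m]$, and apply $u$.
These spans have constant dimension on $C_w$, so they define a morphism
$C_w \to \Fl(k)$, and with it an inverse to $p: Z_w^{\circ} \to C_w$. Therefore
$C_w \cong Z_w^{\circ} \cong U_v \times A_a$ is an affine space.
\end{proof}

\section{The cohomology of $X_{n,k}$}
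\label{Cohomology}

For a template $a$, define
\begin{equation}
F_a := \prod_{j=1}^n \prod_{i=1}^{a_j - 1} (x_j + z_i).
\end{equation}
When we integrate such a polynomial over a subvariety of $\Fl(k)$, the $x_j$ are
treated as constants.

\begin{proposition}
\label{integral}
For every $w \in [k]^n$ we have
$[\overline{C}_w] = \int_{\overline{Y}_v} F_a$ in $H^{\bullet}(P)$.
\end{proposition}

\begin{proof}
On $\Fl(k) \times P$, the maps $\ell_j \to \CC^k \to \CC^k/V_{a_j}$ form a section
of $\bigoplus_j \ell_j^* \otimes (\CC^k/V_{a_j})$ with zero locus $\Gamma_a$. The
section is transverse to zero, since on each $\{V_{\bullet}\} \times P$ it is given
by independent linear equations on the factors of $P$. The bundle $\CC^k/V_{a_j}$
is filtered with quotients $V_i/V_{i+1}$ for $i < a_j$, so the top Chern class is
$F_a$. Thus $[\Gamma_a] = F_a$.

As $\Gamma_a \to \Fl(k)$ is a fiber bundle with smooth fibers, $\Gamma_a$ meets
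$\overline{Y}_v \times P$ transversely along the dense subset $Z_w^{\circ}$ of
their intersection $Z_w$. Hence $[Z_w] = F_a \cdot [\overline{Y}_v \times P]$. Now
apply $p_*$. By Proposition~\ref{paving} the map $Z_w \to \overline{C}_w$ is
birational, so the left side becomes $[\overline{C}_w]$. The right side becomes
$\int_{\overline{Y}_v} F_a$ by the projection formula.
\end{proof}

\begin{lemma}
\label{word-schubert}
For every $w \in [k]^n$ we have $(\partial^z_v F_a)|_{\zz = 0} = \symm_w$ in
$\ZZ[\xx_n]$.
\end{lemma}

\begin{proof}
Passing from $w$ to $\conv(w)$ keeps $v$ and replaces $a$ by
$a_{\sigma(1)} \dots a_{\sigma(n)}$. Both sides of the identity for $w$ are
obtained from those for $\conv(w)$ by the substitution $x_j \mapsto x_{\sigma(j)}$.
So we may assume $w = \conv(w)$, which means that $a$ is weakly decreasing.

Let $\mu := \std(a) \in S_N$, where $N = n+k-m$. For $j \leq n$, the entries of
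$\mu$ which follow $\mu(j)$ and are smaller than it are exactly $1, \dots, a_j - 1$.
The entries after position $n$ increase. Therefore $\mu$ has the weakly decreasing
code $(a_1 - 1, \dots, a_n - 1, 0, \dots, 0)$, and $G_{\mu} = F_a$.

Regard $v$ as an element of $S_N$ fixing the values above $k$. Then
$v \mu = \std(w)$. If $b < c$ and $v(b) > v(c)$, then $k - m < c \leq k$, so $c$
stands to the left of $b$ in $\mu$. Thus each of the $\inv(v)$ pairs of values
whose order $v$ reverses is an inversion of $\mu$, and
$\inv(v\mu) = \inv(\mu) - \inv(v)$. Lemma~\ref{dominant} finishes the proof.
\end{proof}

For example, let $k = 3$ and $w = 2123$, so that $a = 3231$ and
$v = 312 = s_2 s_1$. Then
\begin{equation*}
F_a = (x_1 + z_1)(x_1 + z_2)(x_2 + z_1)(x_3 + z_1)(x_3 + z_2), \qquad
(\partial^z_2 \partial^z_1 F_a)|_{\zz = 0} = x_1 x_3 (x_1 + x_3),
\end{equation*}
which is $\symm_{2413} = x_1 x_2 (x_1 + x_2)$ with its variables permuted by
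$\sigma = 1324$.

We can now prove the main theorem.

\begin{theorem}
\label{main}
(Pawlowski--Rhoades \cite[Thms.~5.12 and 5.13]{PR}) Let $1 \leq k \leq n$.
\begin{enumerate}
\item The sets $C_w$ for $w \in [k]^n$ form a cellular decomposition of
$P = (\PP^{k-1})^n$, and $X_{n,k}$ is the complement in $P$ of the union of the
closures $\overline{C}_w$ with $w \notin \WW_{n,k}$.
\item The sets $C_w$ for $w \in \WW_{n,k}$ form a cellular decomposition of
$X_{n,k}$.
\item The restriction $H^{\bullet}(P) \to H^{\bullet}(X_{n,k})$ is surjective, and
its kernel is generated by $e_n, \dots, e_{n-k+1}$. So $x_j \mapsto c_1(\ell_j^*)$
defines an isomorphism $R_{n,k} \cong H^{\bullet}(X_{n,k})$ of graded rings, with
$\deg x_j = 2$. This isomorphism is $S_n$-equivariant.
\item For $w \in [k]^n$, the polynomial $\symm_w$ represents $[\overline{C}_w]$ in
$H^{\bullet}(P)$. For $w \in \WW_{n,k}$, it represents the class of the closure of
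$C_w$ in $H^{\bullet}(X_{n,k})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition~\ref{paving}, the $C_w$ form a cellular decomposition and
$P - X_{n,k}$ is the union of the cells with $w \notin \WW_{n,k}$. This set is
closed, so it contains their closures.

(2) Intersect the closed initial segments of the decomposition of $P$ with
$X_{n,k}$.

(3) The classes $[\overline{C}_w]$ form a basis of $H^{\bullet}(P)$. By (1) and (2),
restriction kills those with $w \notin \WW_{n,k}$ and sends the others to a basis
of $H^{\bullet}(X_{n,k})$. So restriction is surjective, and its kernel $K$ is
spanned by the $[\overline{C}_w]$ with $w \notin \WW_{n,k}$.

Let $w \notin \WW_{n,k}$. Every letter of its template $a$ is at least $2$, so
$F_a = F' \cdot \prod_{j=1}^n (x_j + z_1)$ for a polynomial $F'$. Expanding the
product and using $z_1^k = 0$, Proposition~\ref{integral} gives
\begin{equation}
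\label{key}
[\overline{C}_w] = \sum_{d=0}^{k-1} e_{n-d} \int_{\overline{Y}_v} z_1^d F'.
\end{equation}
Hence $K \subseteq \langle e_n, \dots, e_{n-k+1} \rangle$.

Conversely, over $X_{n,k}$ the addition map
$\ell_1 \oplus \cdots \oplus \ell_n \to \CC^k$ is onto a trivial bundle. Its kernel
is a bundle of rank $n-k$ with total Chern class $\prod_j (1 - x_j)$. So
$e_d \in K$ for all $d > n-k$, and $K = \langle e_n, \dots, e_{n-k+1} \rangle$.

Finally, $\tau \in S_n$ acts on $X_{n,k}$ by
$\ell_{\bullet} \mapsto (\ell_{\tau(1)}, \dots, \ell_{\tau(n)})$. This pulls the
bundle $\ell_j$ back to $\ell_{\tau(j)}$, and so sends $x_j$ to $x_{\tau(j)}$.

(4) By Proposition~\ref{integral}, Lemma~\ref{bgg} and Lemma~\ref{word-schubert},
\begin{equation*}
[\overline{C}_w] = \int_{\overline{Y}_v} F_a = (\partial^z_v F_a)|_{\zz = 0} = \symm_w
\end{equation*}
in $H^{\bullet}(P)$. Restricting to $X_{n,k}$ gives the second assertion.
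\end{proof}

The freeness and rank of $R_{n,k}$, which the original proof has to establish
beforehand, are now consequences. So is the Hilbert series found in \cite{HRS}.
Write $[i]_q = 1 + q + \cdots + q^{i-1}$ and $[k]!_q = [1]_q \cdots [k]_q$. The
$q$-Stirling number $\Stir_q(n,k)$ is the complete homogeneous symmetric polynomial
of degree $n-k$ evaluated at $[1]_q, \dots, [k]_q$. Let $\rev_q$ reverse the
coefficient sequence of a polynomial in $q$.

\begin{corollary}
The ring $R_{n,k}$ is a free $\ZZ$-module with basis
$\{ \symm_w \,:\, w \in \WW_{n,k} \}$. With $\deg x_j = 1$, its Hilbert series is
$\rev_q([k]!_q \cdot \Stir_q(n,k))$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{main} (2)--(4). Fubini words correspond
to pairs of an arbitrary $v \in S_k$ and a template $a$ with $k$ distinct letters,
and $\dim C_w = \inv(v) + \sum_j (k - a_j)$. In the generating function for
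dimension, the choice of $v$ contributes $[k]!_q$, the initial positions of $a$
contribute $q^{\binom{k}{2}}$, and a noninitial position preceded by $i$ distinct
letters contributes $[i]_q$. The total is $q^{\binom{k}{2}} [k]!_q \Stir_q(n,k)$.
Passing from dimension to codimension reverses the coefficients.
\end{proof}

\section{Closing remarks}
\label{Closing}

Pawlowski and Rhoades \cite[Sec.~5]{PR} deduce from their comparison of ranks that
$\symm_w$ vanishes in $R_{n,k}$ when $w$ is not Fubini, and they ask for a direct
proof. The algebraic form of \eqref{key} provides one, and shows that the relations
$x_j^k$ are not needed for this. With $F'$ as above, Lemma~\ref{word-schubert} gives
\begin{equation*}
\symm_w = \sum_{d=0}^{n} e_{n-d} \cdot \partial^z_v (z_1^d F') \big|_{\zz = 0}
\qquad \text{in } \ZZ[\xx_n].
\end{equation*}
Since $z_1$ is a root of $\prod_{i=1}^k (T - z_i)$, the power $z_1^k$ lies in the
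ideal generated by the elementary symmetric polynomials in $z_1, \dots, z_k$ of
positive degree. Multiplication by these commutes with $\partial^z_v$, and they
vanish at $\zz = 0$. So the terms with $d \geq k$ are zero, and
$\symm_w \in \langle e_n, \dots, e_{n-k+1} \rangle \subseteq \ZZ[\xx_n]$.

\begin{thebibliography}{99}

\bibitem{BGG} I. N. Bernstein, I. M. Gelfand, and S. I. Gelfand.
Schubert cells and cohomology of the spaces $G/P$.
{\em Russian Math. Surveys} {\bf 28} (1973), no.~3, 1--26.

\bibitem{BR} S. Billey and S. Ryan.
Brewing Fubini--Bruhat orders. arXiv:2503.08911.

\bibitem{Borel} A. Borel.
Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de
groupes de Lie compacts. {\em Ann. of Math.} {\bf 57} (1953), 115--207.

\bibitem{CMR} R. Chou, T. Matsumura, and B. Rhoades.
Equivariant cohomology of Grassmannian spanning lines. arXiv:2410.02105.

\bibitem{Demazure} M. Demazure.
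D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees.
{\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 7} (1974), 53--88.

\bibitem{Franzen} H. Franzen.
Chow rings of fine quiver moduli are tautologically presented. arXiv:1307.3066.

\bibitem{FultonFlag} W. Fulton.
Flags, Schubert polynomials, degeneracy loci, and determinantal formulas.
{\em Duke Math. J.} {\bf 65} (1992), 381--420.

\bibitem{FultonIntersection} W. Fulton.
{\em Intersection Theory}, second edition. Springer, 1998.

\bibitem{FultonYoung} W. Fulton.
{\em Young Tableaux}. Cambridge University Press, 1997.

\bibitem{GLW} S. Griffin, J. Levinson, and A. Woo.
Springer fibers and the Delta Conjecture at $t = 0$.
{\em Adv. Math.} {\bf 439} (2024).

\bibitem{HRW} J. Haglund, J. Remmel, and A. T. Wilson.
The Delta Conjecture. {\em Trans. Amer. Math. Soc.} {\bf 370} (2018), 4029--4057.

\bibitem{HRS} J. Haglund, B. Rhoades, and M. Shimozono.
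Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture.
{\em Adv. Math.} {\bf 329} (2018), 851--915.

\bibitem{LS} A. Lascoux and M.-P. Sch\"utzenberger.
Polyn\^omes de Schubert.
{\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 294} (1982), 447--450.

\bibitem{Macdonald} I. G. Macdonald.
{\em Notes on Schubert Polynomials}. Publications du LaCIM 6, Montr\'eal, 1991.

\bibitem{Milne} S. C. Milne.
A $q$-analog of restricted growth functions, Dobinski's equality, and Charlier
polynomials. {\em Trans. Amer. Math. Soc.} {\bf 245} (1978), 89--118.

\bibitem{PR} B. Pawlowski and B. Rhoades.
A flag variety for the Delta Conjecture.
{\em Trans. Amer. Math. Soc.} {\bf 372} (2019), 8195--8248.
Section and theorem numbers refer to the preprint arXiv:1711.08301.

\bibitem{Pragacz} P. Pragacz.
Enumerative geometry of degeneracy loci.
{\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 21} (1988), 413--454.

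\bibitem{PragaczRatajski} P. Pragacz and J. Ratajski.
Polynomials homologically supported on degeneracy loci.
{\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} {\bf 23} (1996), 99--118.

\bibitem{RhoadesSpanning} B. Rhoades.
Spanning subspace configurations. arXiv:1903.07579.

\bibitem{RhoadesSurvey} B. Rhoades.
Generalizations of the flag variety tied to the Macdonald-theoretic delta operators.
arXiv:2204.03386.

\bibitem{Zeng} M. R. Zeng.
The Grothendieck group of the variety of spanning line configurations.
arXiv:2512.22769.

\end{thebibliography}

\end{document}
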